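# Isomorph Invariant Dynamic Mechanical Analysis Beyond Uniform Scaling: An Analytical Study

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the Kob-Andersen glass have shown that reduced loss curves collapse along isomorphs, except at low temperature and large compression. We derive an exact expression for the deviation from collapse and a sharp bound on it. The expression holds for Brownian dynamics at any frequency, strain amplitude and system size, and it includes aging. It allows the uniform scaling of isomorph theory to be replaced by an arbitrary nonaffine one, which removes a divergence of the bound at low frequency. For activated hopping the same bound is controlled by the energy and virial at minima and saddles. We also show that the force method for finding isomorphic temperatures contains a factor $\sqrt{1+T_*/T}$, so that it fails in a sufficiently cold glass however small the density step. A ratio of Laplacians is free of this factor and can be evaluated on one quenched configuration.

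## I. Introduction and Overview

Compressing a glass changes its stiffness and its relaxation times by large factors. In many materials most of this change can be undone by heating, because the phase diagram contains *isomorphs*, curves along which structure and dynamics are nearly the same in reduced units [1,2]. Such materials are recognized by a correlation coefficient $R\gtrsim0.9$ between the fluctuations of the potential energy $U$ and the virial $W$. The invariance is exact for inverse power laws. For other potentials its accuracy has been judged from simulations, and we know of no result that limits the error in a dynamical property.

Dynamic mechanical analysis (DMA) provides a demanding test. One applies a strain $\epsilon(t)=\epsilon_0\sin\omega t$ and records the loss modulus $G''$ against temperature. Moch and Bailey [3] simulated this for the Kob-Andersen Lennard-Jones (LJ) mixture at densities from $\rho=1.3$ to $2.0$. The reduced loss $\widetilde G''=G''/\rho T$ collapsed well, with two exceptions at $\rho=2.0$. Isomorphic temperatures derived from a configuration quenched to $T=0.2$ were too high, and the loss at the lowest temperatures was almost twice the reference value.

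We set $k_B=1$ and let $\mathbf R$ be the configuration in units of $\rho^{-1/3}$. All gradients refer to $\mathbf R$. Density and temperature then enter the reduced dynamics only through $\Phi=U/T$. Consider a curve in the phase diagram with slope $\gamma=d\ln T/ds$, where $s=\ln\rho$. Denoting $\partial/\partial s$ by a prime, we have

$$\phi\equiv\Phi'=\frac{W-\gamma U}{T}.\tag{1}$$

The curve is an exact isomorph if $\phi$ does not depend on $\mathbf R$.

The temperatures in Ref. [3] came from Schrøder's force method [4]. If $U_1$ and $U_2$ are the energies of the same reduced configuration at two densities, this method gives

$$T_F=T_1\sqrt{\langle|\nabla U_2|^2\rangle/\langle|\nabla U_1|^2\rangle}.\tag{2}$$

Jiang, Weeks and Bailey [5] later compared it with a regression variant and with methods based on energy and stress. They found that none of these makes the flow stress of the glass invariant under large density changes. For flexible molecules, better results are obtained from quenched Hessians [6] or by relaxing the bonds after scaling [7]. None of these methods supplies an error estimate.

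In this work we derive one. For steady cycling our main result reads

$$\left|\frac{d\sqrt{\widetilde G''}}{ds}\right|\le\frac{\sqrt\kappa}{2}\,\Lambda\sqrt{\widetilde G''}+\sqrt{\frac{1+\kappa}{2}}\;E .\tag{3}$$

Here $\kappa$ measures the run-to-run noise and equals one in linear response. The numbers $\Lambda$ and $E$ belong to a map between configurations at neighboring densities, which may be chosen freely. The first measures how much the map distorts distances, and the second measures the mismatch that it leaves.

The derivation combines two existing ideas. Response has been bounded by variance and dissipation for jump processes [8,9] and for diffusions [10–12]. Our bounds for uniform scaling and for hopping are close relatives of those inequalities. Maps of configuration space have been used to absorb a change of potential in free-energy calculations [13]. The new element is an identity for the loss modulus that holds for every such map.

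Section II first treats the choice of temperature, then derives Eq. (3) and evaluates it for vibrating and hopping glasses. Section III discusses what remains open.

## II. Derivations and Results

### A. Generating Isomorphic Temperatures

In this subsection averages refer to the Boltzmann distribution at $(\rho_1,T_1)$. It may be restricted to the basins that the glass explores, provided the weight at their boundary is negligible. Partial integration gives the identity behind the configurational temperature [14],

$$\langle\nabla U_1\cdot\nabla g\rangle=T_1\langle\nabla^2g\rangle ,\tag{4}$$

for any smooth $g$. We define the *curvature temperature* by

$$T_C=hT_1,\qquad h=\frac{\langle\nabla^2U_2\rangle}{\langle\nabla^2U_1\rangle},\tag{5}$$

and write $U_2/h=U_1+Y$. Then $\langle\nabla^2Y\rangle=0$, so Eq. (4) gives $\langle\nabla U_1\cdot\nabla Y\rangle=0$. It also gives $\langle|\nabla U_1|^2\rangle=T_1\langle\nabla^2U_1\rangle$. Inserting both in Eq. (2), we find

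$$T_F=T_C\sqrt{1+\frac{T_*}{T_1}},\qquad T_*=\frac{\langle|\nabla Y|^2\rangle}{\langle\nabla^2U_1\rangle}.\tag{6}$$

By Eq. (4), $T_C$ equals the ensemble version of the regression estimate of Ref. [5]. Unlike that estimate, it does not divide by thermal forces, and it is defined for a single configuration at zero temperature. For pair potentials it requires only the radial distribution functions.

As $T_1\to0$ the glass settles into an inherent structure $\mathbf R_0$, where $\nabla U_1=0$. The ratio $h$ has a finite limit, and

$$T_*\to\frac{|\nabla U_2(\mathbf R_0)|^2}{h^2\,\nabla^2U_1(\mathbf R_0)} .\tag{7}$$

This is positive unless uniform compression leaves every particle in force balance, as it does for an inverse power law or a Bravais lattice. Hence $T_F/T_1$ diverges as $T_1^{-1/2}$, however small the density step.

The collapse then fails by an unbounded factor. Shear moduli and barrier heights tend to finite values at both densities. With the force method, the ratios of their reduced values at the two state points therefore vanish as $T_1^{1/2}$. With $T_C$ these ratios have finite, nonzero limits.

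For LJ mixtures the density dependence is explicit if the cutoff scales with the box. Write $U_2=\lambda^4U_{12}-\lambda^2U_6$ with $\lambda=\rho_2/\rho_1$, and put $c=\langle\nabla^2U_6\rangle/\langle\nabla^2U_{12}\rangle$. Both Laplacians are positive and $\langle\nabla^2U_1\rangle>0$, so $0<c<1$. Substitution gives

$$h=\frac{\lambda^4-c\lambda^2}{1-c},\qquad Y=z\,(U_6-cU_{12}),\qquad z=\frac{\lambda^2-1}{\lambda^2-c}.\tag{8}$$

The form of $h$ is the known one for LJ isomorphs [15], with the constant now fixed by curvatures. Thus $T_*\propto z^2$, and all higher densities lie in the interval $0\le z<1$.

Table I of Ref. [3] offers a rough check. It lists a mean misalignment of the forces before and after scaling, which for small angles should vary as $z^2/T_1$. An initial slope $\gamma\approx5$, typical of this mixture, gives $c\approx1/3$. Then $z\approx0.105$ at $\rho=1.35$ and $z\approx0.67$ at $\rho=2.0$.

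| Ratio of misalignments | From $z^2/T_1$ | From Ref. [3] |
|---|---|---|
| $T_1=0.2$ to $T_1=0.6$ | 3 | 3.2 and 2.4 |
| $\rho=2.0$ to $\rho=1.35$ | 41 | 28 and 36 |

Close agreement cannot be expected, since those data are per-particle angles obtained with a fixed cutoff. Equation (6) also shows that the coldest configuration carries the largest square-root factor, which agrees with the first exception found in Ref. [3]. This effect adds to the temperature dependence of $h$, the explanation proposed there.

### B. Generating Loss Curves

We use Brownian dynamics with Lees-Edwards boundary conditions,

$$d\mathbf R=(\mathbf w-\nabla\Phi)\,dt+\sqrt2\,d\mathbf B .\tag{9}$$

Here $\mathbf w$ is the imposed shear flow and $\mathbf B$ is a Wiener process. Time is measured in units of the free diffusion time over one interparticle distance, and $\omega$ is held fixed in these units.

The potential is smoothed at the cutoff and capped at an arbitrarily high energy. The initial distribution is smooth and positive but otherwise arbitrary. All functions below are then smooth on a torus, and partial integrations produce no boundary terms.

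A dot denotes the time derivative at fixed box coordinates:

$$\dot g=\partial_tg+\mathbf w\cdot\nabla g,\qquad \dot{\boldsymbol\xi}=\partial_t\boldsymbol\xi+(\mathbf w\cdot\nabla)\boldsymbol\xi-(\boldsymbol\xi\cdot\nabla)\mathbf w .$$

It obeys the product rule for $\boldsymbol\xi\cdot\nabla g$, and it commutes with the divergence because $\nabla\cdot\mathbf w=0$. From now on, brackets denote averages over the actual distribution $p(\mathbf R,t)$. With $L=\nabla^2-\nabla\Phi\cdot\nabla$ and the current velocity $\mathbf v=-\nabla(\Phi+\ln p)$, we have

$$\frac{d}{dt}\langle g\rangle=\langle\dot g+Lg\rangle=\langle\dot g+\mathbf v\cdot\nabla g\rangle .\tag{10}$$

A run lasts $n$ periods and ends at $t_f=2\pi n/\omega$. Since $\dot\Phi$ equals $N\dot\epsilon$ times the reduced shear stress, the loss is proportional to the work $\mathcal A=\int_0^{t_f}\dot\Phi\,dt$:

$$\widetilde G''=\frac{\langle\mathcal A\rangle}{Z},\qquad Z=\pi nN\epsilon_0^2 .\tag{11}$$

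At any amplitude this is the value returned by a sinusoidal fit to the stress. For vector fields we define

$$(\mathbf a,\mathbf b)=\frac1Z\int_0^{t_f}\langle\mathbf a\cdot\mathbf b\rangle\,dt,\qquad\|\mathbf a\|^2=(\mathbf a,\mathbf a).\tag{12}$$

Thus $\|\mathbf a\|^2$ is $2/(\omega\epsilon_0^2)$ times the time-averaged mean square of $\mathbf a$ per particle. Applying Eq. (10) to the free energy $F=\langle\Phi+\ln p\rangle$ gives

$$\|\mathbf v\|^2=\widetilde G''+\frac{F(0)-F(t_f)}{Z}.\tag{13}$$

Let $u(\mathbf R,t)$ be the expected remaining work for a system at $\mathbf R$ at time $t$. It satisfies

$$\dot u+Lu=-\dot\Phi,\qquad u(\mathbf R,t_f)=0 .\tag{14}$$

By Itô's formula, $\mathcal A=u(\mathbf R(0),0)+\sqrt2\int\nabla u\cdot d\mathbf B$. Hence

$$K\equiv\|\nabla u\|^2=\frac{\operatorname{Var}\mathcal A}{2Z},\tag{15}$$

where the variance is taken among runs with the same starting configuration and then averaged. So $K$ follows from the ordinary error bar of the loss. It stays finite in a large system if that error bar falls as $N^{-1/2}$.

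By *steady cycling* we mean the limit $n\to\infty$, in which $\|\mathbf v\|^2=\widetilde G''$. We then write $\kappa=K/\widetilde G''$. The fluctuation-dissipation theorem gives $\kappa\to1$ as $\epsilon_0\to0$.

### C. Collapse of Reduced Loss Curves

Let a density step $ds$ displace the reduced configuration by $\boldsymbol\xi(\mathbf R,t)\,ds$, where $\boldsymbol\xi$ is any smooth field. This changes only how the two systems are compared, and leaves their equations of motion untouched.

The starting configurations are displaced in the same way, so that $p'=-\nabla\cdot(p\boldsymbol\xi)$ at $t=0$. Uniformly scaled starting configurations, as in Ref. [3], correspond to $\boldsymbol\xi(\mathbf R,0)=0$. In steady cycling the starting configurations play no role.

We define the remaining mismatch and the distortion by

$$\chi=\phi+\boldsymbol\xi\cdot\nabla\Phi-\nabla\cdot\boldsymbol\xi,\qquad S_{ab}=\partial_a\xi_b+\partial_b\xi_a ,\tag{16}$$

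and their sizes by

$$\Lambda=\frac{\|S\mathbf v\|}{\|\mathbf v\|},\qquad E^2=\|\nabla\chi\|^2+\|\dot{\boldsymbol\xi}\|^2 .\tag{17}$$

For every $\boldsymbol\xi$, $N$, $n$, $\omega$ and $\epsilon_0$, the deviation from collapse is exactly

$$\frac{d\widetilde G''}{ds}=\Delta+(\dot{\boldsymbol\xi},\mathbf v-\nabla u)-(\nabla\chi,\mathbf v+\nabla u)-(S\mathbf v,\nabla u),\tag{18}$$

where $\Delta=(\langle\chi\rangle_{t_f}-\langle\chi\rangle_0)/Z$ accounts for aging. Consequently

$$\left|\frac{d\widetilde G''}{ds}-\Delta\right|\le\sqrt K\,\Lambda\|\mathbf v\|+\sqrt{2(K+\|\mathbf v\|^2)}\;E .\tag{19}$$

For steady cycling and periodic $\boldsymbol\xi$ this becomes Eq. (3). For a finite compression it gives

$$\left|\sqrt{\widetilde G''_2}-\sqrt{\widetilde G''_1}\right|\le(e^{\alpha}-1)\sqrt{\widetilde G''_1}+e^{\alpha}\beta ,\tag{20}$$

with $\alpha=\frac12\int\sqrt\kappa\,\Lambda\,ds$ and $\beta=\int\sqrt{(1+\kappa)/2}\,E\,ds$.

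We derive Eq. (18) in three steps. First, differentiating Eq. (14) with respect to $s$ gives $\dot u'+Lu'=\nabla\phi\cdot\nabla u-\dot\phi$. Since $\langle\mathcal A\rangle=\langle u\rangle_0$, Eq. (10) and the initial condition for $p'$ yield

$$\frac{d\langle\mathcal A\rangle}{ds}=\langle\boldsymbol\xi\cdot\nabla u\rangle_0+\int_0^{t_f}\langle\dot\phi-\nabla\phi\cdot\nabla u\rangle\,dt .\tag{21}$$

Second, we follow $\langle\boldsymbol\xi\cdot\nabla u\rangle$ in time. With repeated indices summed, direct differentiation gives

$$L(\boldsymbol\xi\cdot\nabla u)-\boldsymbol\xi\cdot\nabla Lu=S_{ab}\,\partial_a\partial_bu+\left(\nabla^2\xi_b-\partial_a\Phi\,\partial_a\xi_b+\xi_a\,\partial_a\partial_b\Phi\right)\partial_bu .$$

We integrate the first term by parts, using $\nabla\ln p=-\mathbf v-\nabla\Phi$:

$$\langle S_{ab}\,\partial_a\partial_bu\rangle=\left\langle\left[S_{ab}(v_a+\partial_a\Phi)-\nabla^2\xi_b-\partial_b\nabla\cdot\boldsymbol\xi\right]\partial_bu\right\rangle .$$

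The total coefficient of $\partial_bu$ is now

$$S_{ab}v_a+\partial_b\xi_a\,\partial_a\Phi+\xi_a\,\partial_a\partial_b\Phi-\partial_b\nabla\cdot\boldsymbol\xi=[S\mathbf v+\nabla(\chi-\phi)]_b .$$

Equations (10) and (14) therefore give

$$\frac{d}{dt}\langle\boldsymbol\xi\cdot\nabla u\rangle=\left\langle[\dot{\boldsymbol\xi}+S\mathbf v+\nabla(\chi-\phi)]\cdot\nabla u-\boldsymbol\xi\cdot\nabla\dot\Phi\right\rangle .\tag{22}$$

We integrate this up to $t_f$, where $u=0$, and insert the result in Eq. (21):

$$\frac{d\langle\mathcal A\rangle}{ds}=\int_0^{t_f}\left\langle\dot\phi+\boldsymbol\xi\cdot\nabla\dot\Phi-(\dot{\boldsymbol\xi}+S\mathbf v+\nabla\chi)\cdot\nabla u\right\rangle dt .\tag{23}$$

Third, Eq. (16) gives $\dot\chi=\dot\phi+\boldsymbol\xi\cdot\nabla\dot\Phi+\dot{\boldsymbol\xi}\cdot\nabla\Phi-\nabla\cdot\dot{\boldsymbol\xi}$. By partial integration the last two terms average to $-\langle\dot{\boldsymbol\xi}\cdot\mathbf v\rangle$. Using Eq. (10) for $\chi$, we obtain

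$$\langle\dot\phi+\boldsymbol\xi\cdot\nabla\dot\Phi\rangle=\frac{d\langle\chi\rangle}{dt}+\langle\mathbf v\cdot(\dot{\boldsymbol\xi}-\nabla\chi)\rangle .\tag{24}$$

Substituting this in Eq. (23) and dividing by $Z$ proves Eq. (18).

Equation (19) follows from the Cauchy-Schwarz inequality and

$$\|\mathbf v-\nabla u\|^2+\|\mathbf v+\nabla u\|^2=2(\|\mathbf v\|^2+K).$$

In steady cycling, $\Delta$ and the last term of Eq. (13) vanish as $1/n$. Division by $2\sqrt{\widetilde G''}$ then gives Eq. (3), and Grönwall's inequality gives Eq. (20).

The derivation requires only that $\Phi$ depend smoothly on a parameter. Along an LJ curve of Eq. (8), with the cap and cutoff fixed in reduced coordinates, we may use $z$ in place of $s$. Then $\Phi=[U_1+z(U_6-cU_{12})]/T_1$ is smooth on the closed interval $0\le z\le1$. Equation (20) therefore covers all higher densities with finite $\alpha$ and $\beta$. The reduced loss has a limit at infinite density, with corrections of order $1-z\propto\rho^{-2}$.

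### D. Uniform and Nonaffine Scaling

Uniform scaling means $\boldsymbol\xi=0$, so that $\Lambda=0$ and $E=\|\nabla\phi\|$. This is smallest for $\gamma=(\nabla W,\nabla U)/\|\nabla U\|^2$, which is the force method for an infinitesimal step. That method is thus the optimum of the bound among uniform scalings. However, $E$ then grows as $1/(\epsilon_0\sqrt\omega)$ and is too large to be informative at the frequencies used in DMA.

The divergence can always be removed by Moser's construction [16]. At each strain, solve $L\zeta=\phi-\langle\phi\rangle_{\rm eq}$, where the average is the equilibrium one at that strain. A smooth solution exists because $L$ is elliptic and self-adjoint, with only constants in its kernel.

For $\boldsymbol\xi=\nabla\zeta$, Eq. (16) gives $\chi=\phi-L\zeta$, which does not depend on $\mathbf R$. Since $\boldsymbol\xi$ depends on time only through the strain, we have $\dot{\boldsymbol\xi}=\dot\epsilon\,\boldsymbol\xi_\epsilon$, and

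$$\Lambda\le\max\|S\|_{\rm op},\qquad E\le\sqrt{\omega/N}\,\max|\boldsymbol\xi_\epsilon| .\tag{25}$$

Neither maximum depends on frequency. They can be large when barriers are high, a case treated in Sec. II E.

For a glass vibrating in one basin, the field can be written down. In the harmonic, small-strain approximation [17], with rigid translations removed,

$$\Phi=\tfrac12\,\mathbf y\cdot H\mathbf y+\Phi_0(\epsilon),\qquad\mathbf y=\mathbf R-\mathbf R_0-\epsilon\boldsymbol\eta .$$

Here $\mathbf R$ is in box coordinates, $H\propto1/T$ is the reduced Hessian and $\boldsymbol\eta$ is the nonaffine shear displacement. In a mode with eigenvalue $k$, both $\mathbf v$ and $\nabla u$ are sinusoids of amplitude $k|\eta_k|\omega\epsilon_0/\sqrt{k^2+\omega^2}$. Hence $\kappa=1$ and

$$\widetilde G''=\frac1N\sum_k\frac{\eta_k^2\,k^2\,\omega}{k^2+\omega^2}.\tag{26}$$

We choose

$$\boldsymbol\xi=\mathbf R_0'+\epsilon\boldsymbol\eta'+M\mathbf y,\qquad M=-\int_0^\infty e^{-\tau H}H'e^{-\tau H}\,d\tau .$$

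Because $HM+MH=-H'$, the mismatch $\chi$ is independent of $\mathbf R$. Also $S=2M$ and $\dot{\boldsymbol\xi}=\dot\epsilon\,(\boldsymbol\eta'-M\boldsymbol\eta)$. Let $\Gamma=\|H^{-1/2}H'H^{-1/2}\|_{\rm op}$. Then $\pm H'\le\Gamma H$, so $\|2M\|_{\rm op}\le\Gamma$, and Eq. (3) becomes

$$\left|\frac{d\sqrt{\widetilde G''}}{ds}\right|\le\frac\Gamma2\sqrt{\widetilde G''}+\sqrt{\frac\omega N}\,|\boldsymbol\eta'-M\boldsymbol\eta| .\tag{27}$$

For given $\gamma$, the coefficients do not depend on temperature. The static force $H\mathbf R_0'$ has dropped out. This is the force responsible for Eq. (7), and under uniform scaling it makes $E$ diverge as $1/T$.

Some failure of the collapse is nevertheless unavoidable. As $T\to0$ at fixed reduced frequency, Eq. (26) tends to $\omega|\boldsymbol\eta|^2/N$, which contains no temperature. If compression changes $|\boldsymbol\eta|$, no choice of a low isomorphic temperature can restore the collapse.

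A single mode shows that Eq. (3) is sharp. Take $\Phi=\frac k2(x-\eta\epsilon)^2$ and $N=1$.

- If $\eta'=1$ and $k'=0$, choose $\xi=q\epsilon(t)$. Then $\Lambda=0$ and $E^2=q^2\omega+(1-q)^2k^2/\omega$. For $q=k^2/(k^2+\omega^2)$, Eq. (3) is an equality at every frequency. Uniform scaling, $q=0$, overshoots by the factor $\sqrt{1+k^2/\omega^2}$.
- If $\eta'=\eta/2$ and $k'=-k$, choose $\xi=x/2$. Then $\Lambda=1$ and $E=0$, while $d\ln\widetilde G''/ds=(k^2-\omega^2)/(k^2+\omega^2)$. Equality is approached at both ends of the spectrum.

Thus neither coefficient in Eq. (3) can be lowered at $\kappa=1$.

### E. Activated Hopping

The slow loss of a glass comes from barrier crossings. We describe these by a master equation on a finite, connected set of basins [18], whatever the microscopic dynamics. The rates are $k_{il}=\exp(\Phi_i-\Phi_{il})$, where $\Phi_i$ and $\Phi_{il}=\Phi_{li}$ are the reduced free energies of basins and transition states. We assume that they depend smoothly on strain and density. Define

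$$a_{il}=\Phi_i'-\Phi_l',\qquad b_{il}=\Phi_{il}'-\tfrac12(\Phi_i'+\Phi_l'),\tag{28}$$

together with the net current $J_{il}=p_ik_{il}-p_lk_{li}$ and the traffic $I_{il}=p_ik_{il}+p_lk_{li}$. Then Eq. (3) holds with

$$\Lambda^2=\frac{\int\sum b^2J^2/I\;dt}{\int\sum J^2/I\;dt},\qquad E^2=\frac{n_J\,\overline{a^2}}{2\pi\epsilon_0^2}.\tag{29}$$

The sums run over connected pairs, $n_J$ is the number of jumps per particle and period, and the bar is an average over jumps. Neither $N$ nor $\omega$ appears explicitly.

To show this, let $u_i$ solve $\dot u_i+\sum_lk_{il}(u_l-u_i)=-\dot\Phi_i$ with $u_i(t_f)=0$, and write $\delta u=u_l-u_i$. We have $(\ln k_{il})'=a_{il}/2-b_{il}$ and $\langle\dot\Phi'\rangle=d\langle\Phi'\rangle/dt+\sum Ja$. For fixed initial populations, the step leading to Eq. (21) gives

$$\frac{d\langle\mathcal A\rangle}{ds}=\langle\Phi'\rangle_{t_f}-\langle\Phi'\rangle_0+\int\sum\left(Ja+\tfrac12Ia\,\delta u-Jb\,\delta u\right)dt .\tag{30}$$

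In steady cycling the end-point terms drop out, and

$$\int\sum I\,\delta u^2\,dt=2Z\kappa\widetilde G'',\qquad\int\sum Ia^2\,dt=2ZE^2,\qquad\int\sum\frac{J^2}{I}\,dt\le\frac{Z\widetilde G''}{2}.$$

The first relation expresses the variance of the work, and the second restates the definition of $E$. The third holds because the work equals the entropy production and $(x-y)\ln(x/y)\ge2(x-y)^2/(x+y)$.

By the Cauchy-Schwarz inequality, the three terms under the integral in Eq. (30) contribute at most $ZE\sqrt{\widetilde G''}$, $ZE\sqrt{\kappa\widetilde G''}$ and $Z\sqrt\kappa\,\Lambda\widetilde G''$. Since $1+\sqrt\kappa\le\sqrt{2(1+\kappa)}$, Eq. (3) follows.

To leading order at low temperature, $\Phi_i$ and $\Phi_{il}$ are the values of $U/T$ at a minimum and a saddle. These points are stationary, so their displacement does not contribute to the derivative. Hence $b=(W^\ddagger-\gamma U^\ddagger)/T$, where $U^\ddagger$ and $W^\ddagger$ are the saddle values measured from the mean of the two minima. Denoting by $[\cdot]$ the weighted average that defines $\Lambda^2$, we find that $\Lambda$ is smallest for

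$$\gamma=\frac{[W^\ddagger U^\ddagger]}{[U^{\ddagger2}]},\qquad\text{where}\qquad\Lambda=\frac{\sqrt{[W^{\ddagger2}]\,(1-R_\ddagger^2)}}{T},\qquad R_\ddagger^2=\frac{[W^\ddagger U^\ddagger]^2}{[W^{\ddagger2}][U^{\ddagger2}]}.\tag{31}$$

This gives both an isomorph slope and a quality criterion for the activated loss, using only data at the reference density.

The usual criteria cannot replace $R_\ddagger$. Within this description, $R$ and the force correlations are averages over the basins and do not change if only the saddles move. Yet a uniform $b$ with $a=0$ rescales all relaxation times. In linear response at low frequency this gives $d\ln\widetilde G''/ds=b$, which saturates Eq. (3).

## III. Conclusion

The collapse observed in Ref. [3] can be given an exact error term, Eq. (18), and a sharp bound, Eq. (3). These apply beyond linear response, and for LJ mixtures they extend to arbitrarily large compression. The bound has a part proportional to $\sqrt{\widetilde G''}$ and an additive part. For given $\Lambda$ and $E$, the relative accuracy is therefore least protected where the loss is small, which is where the simulated curves separate.

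Uniform compression of a glass produces static forces that the particles relieve by small displacements. These forces do not limit the collapse, but the force method counts them as thermal, and its temperature ratio diverges on cooling. The curvature temperature avoids this, and the regression of Eq. (31) selects the slope that best preserves the barriers.

There are three limitations. Equation (18) is derived for Brownian dynamics, whereas Ref. [3] used deterministic SLLOD equations; only Secs. II A and II E are independent of this choice. We have not evaluated $\Lambda$, $E$ or $\kappa$ for the Kob-Andersen glass, so the numerical tightness of the bound there is unknown. Finally, we have shown that a low-temperature deviation can survive the choice of temperature, but we have not derived the sign or size of the observed excess loss. Computing $a_{il}$ and $b_{il}$ for the transitions active at $T=0.2$ would be a natural next step.

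## Data Availability

No simulations were performed and no new data were generated. The measured ratios in Sec. II A were calculated from Table I of Ref. [3].

## References

[1] N. Gnan, T. B. Schrøder, U. R. Pedersen, N. P. Bailey, and J. C. Dyre, J. Chem. Phys. **131**, 234504 (2009).

[2] J. C. Dyre, J. Chem. Phys. **153**, 134502 (2020).

[3] K. Moch and N. P. Bailey, *Isomorph Invariant Dynamic Mechanical Analysis: A Molecular Dynamics Study*, arXiv:2204.06962.

[4] T. B. Schrøder, Phys. Rev. Lett. **129**, 245501 (2022).

[5] Y. Jiang, E. R. Weeks, and N. P. Bailey, *Isomorphs in sheared binary Lennard-Jones glass: Transient response*, arXiv:2205.04340.

[6] A. E. Olsen, J. C. Dyre, and T. B. Schrøder, J. Chem. Phys. **145**, 241103 (2016).

[7] Z. Sheydaafar, J. C. Dyre, and T. B. Schrøder, arXiv:2406.10859.

[8] K. Ptaszyński, T. Aslyamov, and M. Esposito, Phys. Rev. Lett. **133**, 227101 (2024).

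[9] E. Kwon, H.-M. Chun, H. Park, and J. S. Lee, *Fluctuation-response inequalities for kinetic and entropic perturbations*, arXiv:2411.18108.

[10] A. Dechant and S.-i. Sasa, Proc. Natl. Acad. Sci. USA **117**, 6430 (2020).

[11] H.-M. Chun, E. Kwon, H. Park, and J. S. Lee, *Fluctuation-Response Theory for Nonequilibrium Langevin Dynamics*, arXiv:2601.16387.

[12] T. Van Vu, V. T. Vo, R. Bao, and K. Saito, *Exact finite-time fluctuation-response relations for Markov processes: A martingale framework*, arXiv:2611.26267.

[13] C. Jarzynski, Phys. Rev. E **65**, 046122 (2002); S. Vaikuntanathan and C. Jarzynski, Phys. Rev. Lett. **100**, 190601 (2008).

[14] O. G. Jepps, G. Ayton, and D. J. Evans, Phys. Rev. E **62**, 4757 (2000).

[15] T. S. Ingebrigtsen, L. Bøhling, T. B. Schrøder, and J. C. Dyre, J. Chem. Phys. **136**, 061102 (2012).

[16] J. Moser, Trans. Am. Math. Soc. **120**, 286 (1965).

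[17] A. Lemaître and C. Maloney, J. Stat. Phys. **123**, 415 (2006).

[18] M. Goldstein, J. Chem. Phys. **51**, 3728 (1969).
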